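\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\no}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Dispersive Equations on the Half-Space]{Well-Posedness of Nonlinear Dispersive Equations\\ on the Half-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet initial-boundary value problem on the half-space is solved for an arbitrary real dispersion relation that is polynomial in the normal frequency, of any order and in any dimension. The optimal space of boundary data is identified in terms of the sublevel sets of the dispersion relation. The linear solution is estimated globally in time in the space $V^2$ of the whole-space flow, with a constant depending only on the order of the equation, and so it inherits all non-endpoint Strichartz estimates of that flow. This leads to a transference theorem. For power nonlinearities and their Hamiltonian derivative versions, the usual Bourgain space estimate for the Cauchy problem in $H^{s_0}$ implies well-posedness on the half-space for all $s>s_0$ in an explicit range, with optimal boundary data. No further estimate specific to the equation is needed.
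\end{abstract}
\maketitle

\section{Introduction and Results}

The subject of this paper is the initial-boundary value problem (IBVP)
\begin{subequations}\label{ibvp}
\begin{alignat}{2}
&iu_t-\omega(D)u=\cN(u), &&(x,t)\in\R^n_+\times(0,T),\\
&u(x,0)=u_0(x), &&x\in\R^n_+,\\
&D_n^ju(x',0,t)=g_j(x',t),\quad 0\le j<\kappa,\qquad &&(x',t)\in\R^{n-1}\times(0,T),
\end{alignat}
\end{subequations}
where $n\ge1$, $\R^n_+=\{(x',x_n):x_n>0\}$ and $D=-i\nabla$. We write $\xi=(\eta,k)\in\R^{n-1}\times\R$ for the frequency. The standing assumption is
\begin{equation}\tag{A}\label{A}
\omega(\eta,k)=\sum_{l=0}^ma_l(\eta)k^l,\qquad m\ge2,\quad a_l\text{ real and measurable},\quad a:=a_m\ne0\text{ a.e.},
\end{equation}
with $a$ of one sign if $m$ is odd. The number of boundary conditions is $\kappa=\lceil m/2\rceil$ if $a>0$ and $\kappa=\lfloor m/2\rfloor$ if $a<0$. For the results in $H^s$ we assume in addition that the boundary is noncharacteristic:
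\begin{equation}\tag{P}\label{P}
\omega\text{ is a polynomial in $\xi$ of total degree }m.
\end{equation}
Our aim is to show that well-posedness of \eqref{ibvp} follows from the estimates that solve the initial value problem (IVP) on $\R^n$.

The starting point is the work of Himonas and Mantzavinos \cite{HM} on the nonlinear Schr\"odinger (NLS) equation on the half-plane. They found that the same Bourgain-type space describes the traces of solutions of the IVP and the boundary data that generate $H^s$ solutions. They also proposed extending their approach to other evolution equations in two and more dimensions. We carry this out for all $\omega$ at once.

The low-regularity theory of dispersive IBVPs has been built one equation, or one family, at a time. For Korteweg--de Vries (KdV) equations on the half-line see \cite{CK,BSZ,Ho,CT,HY1}. For NLS on the half-line and half-space see \cite{FHM,RSZ,Au,HY2,FLL}. The Zakharov--Kuznetsov and fifth-order KP-II equations are treated in \cite{Fa,EGT}, and higher-order NLS equations on the half-line in \cite{AMO1,AMO2,XL}. The closest predecessor of our linear results is the paper of Audiard \cite{Au}, which proves global boundary Strichartz estimates for $\omega=|\xi|^2$. A reduction from the half-space to the whole space in a different setting, the $L^p$ theory of mixed-order equations, is given in \cite{NS}.

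There are two obstacles to a general theory. The first is linear. Fokas' unified transform \cite{Fo} gives a solution formula for polynomial $\omega$, but the formula involves the roots of $\omega(\eta,k)=\tau$. These roots collide in complicated ways as $\eta$ and $\tau$ vary. Already a third-order equation on the half-line with lower-order terms and two boundary conditions is the subject of the recent paper \cite{AMO2}. The second obstacle is nonlinear. Boundary-driven waves belong to $X^{s,b}$ for $b<\frac12$, whereas the IVP is solved with $b>\frac12$. For this reason the multilinear estimates are usually proved again, in modified spaces, for each equation.

We first describe the spaces. Our Fourier transform is $\widehat u(\xi,\tau)=\iint e^{-ix\cdot\xi+it\tau}u\,dx\,dt$, and a hat also denotes partial transforms. Let $\cP$ be the space of complex polynomials $c(k)=\sum_{j<\kappa}c_jk^j$. It is paired with $\C^\kappa$ by $\jb{z,c}=\sum z_jc_j$. For fixed $\eta$ and $\im\lambda\ge0$, put $E_\sigma=\{k\in\R:|\omega(\eta,k)-\lambda|\le\sigma\}$ and
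\begin{equation}\label{norm}
|c|_\lambda^2=\sup_{\sigma>0}\frac1\sigma\int_{E_\sigma}|c(k)|^2dk,\qquad
|z|_\lambda^*=\sup_{0\ne c\in\cP}\frac{|\jb{z,c}|}{|c|_\lambda}.
\end{equation}
These are norms except at finitely many real $\lambda$, and Lemma \ref{L-structure} evaluates them. With $\Lambda=(\jb{\eta}^m+|\tau|)^{1/m}$, the spaces for $g=(g_0,\dots,g_{\kappa-1})$ are defined by
\begin{equation}
\no{g}_{\dot B}^2=\iint\big(|\widehat g(\eta,\tau)|^*_{\tau}\big)^2d\tau d\eta,\qquad
\no{g}_{B^s}^2=\iint\Lambda^{2s}\big(|\widehat g(\eta,\tau)|^*_{\tau+i}\big)^2d\tau d\eta .
\end{equation}
For $\omega=|\xi|^2$ and $s\ge0$ one finds $B^s=X^{0,\frac{2s+1}4}\cap X^{s,\frac14}$, which is the space of \cite{HM}. For $n=1$ one finds $g_j\in H^{(2s+m-1-2j)/(2m)}(\R)$. For $\omega=|\xi|^4$ the result is
\[
\no{g}_{B^s}^2\simeq\iint\Lambda^{2s+1}\Big(\jb{\tau-|\eta|^4}^{\frac12}|\widehat g_0|^2+|\widehat g_1|^2\Big)d\tau d\eta .
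\]

The Bourgain norm is $\no u_{X^{s,b}}=\no{\jb{\xi}^s\jb{\tau-\omega(\xi)}^b\widehat u}_{L^2}$. In the spirit of \cite{CK,Ho}, we add some time regularity at low spatial frequencies. Given $\mu$ with
\begin{equation}\label{mu}
0<\mu<m,\qquad -2\le r:=s-\mu<\tfrac12,
\end{equation}
we set $Z^{s,b}=X^{s,b}\cap X^{r,b+\mu/m}$. Under \eqref{P},
\begin{equation}\label{Z}
\no u_{Z^{s,b}}\simeq\no{\jb{\xi}^r(\Lambda+|k|)^\mu\jb{\tau-\omega(\xi)}^b\,\widehat u}_{L^2}.
\end{equation}

A \emph{solution} is a function $u\in C([0,T];H^s(\R^n_+))$ with $u(0)=u_0$ such that the following holds for a.e.\ $\eta$. The function $\widehat u(\eta,x_n,t)$ satisfies the transformed equation in distributions. Moreover, for every $\varphi\in C_c^\infty(-\infty,T)$, the function $x_n\mapsto\int_0^T\widehat u\,\varphi\,dt$ belongs to $C^{\kappa-1}[0,\infty)$, and its derivatives $D_n^j$ at $0$ equal $\widehat g_j(\eta,\cdot)$ tested against $\varphi$. In this last condition $g$ is replaced by zero for $t<0$. We work in the range
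\begin{equation}\label{range}
s_*:=\kappa-\tfrac{m+1}2\le s<m+\tfrac12,\qquad s-\tfrac12\notin\{0,\dots,\kappa-1\},
\end{equation}
where $s_*\in\{-1,-\frac12,0\}$. The compatibility conditions are
\begin{equation}\label{comp}
D_n^ju_0(x',0)=g_j(x',0)\qquad\text{for }j<\min\{\kappa,s-\tfrac12\}.
\end{equation}

Let $\cN(u)=\mathfrak a(D)(u^{p_1}\bar u^{p_2})$ with $p=p_1+p_2\ge2$, and let $\cN(u_1,\dots,u_p)$ be the corresponding multilinear expression. We call $\cN$ \emph{symmetric} if $\omega$ is odd or $p_1=p_2+1$. We assume either that $\mathfrak a$ is constant, or that $\mathfrak a$ is a linear form and $\cN$ is symmetric. This covers $|u|^{p-1}u$ and $\partial_l(|u|^{p-1}u)$ for odd $p$, and $\partial_l(u^p)$ for equations of KdV type. The hypothesis below is the standard estimate for the IVP.

\medskip
\noindent$(\mathrm H_{s_0})$ \emph{There are values $b>\frac12$ arbitrarily close to $\frac12$ for which, with some $b'>b$,}
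\[
\no{\cN(u_1,\dots,u_p)}_{X^{s_0,b'-1}}\lesssim\prod_{l=1}^p\no{u_l}_{X^{s_0,b}}.
\]

\begin{theorem}[Well-posedness on the half-space]\label{T-main}
Assume \eqref{A}, \eqref{P} and $(\mathrm H_{s_0})$, and let $s>s_0$ satisfy \eqref{range}. Unless $\mathfrak a$ is constant and $\cN$ is symmetric, assume also that $s>2s_0-\frac12$, which is automatic if $s_0\le\frac12$. Then there are $\mu$ as in \eqref{mu}, $b<\frac12$ and $c,\gamma>0$ with the following property.

For all $u_0\in H^s(\R^n_+)$ and $g\in B^s$ satisfying \eqref{comp}, IBVP \eqref{ibvp} has a solution $u\in C([0,T];H^s(\R^n_+))$ with
\[
T=c\big(1+\no{u_0}_{H^s}+\no g_{B^s}\big)^{-\gamma},\qquad
\sup_{0\le t\le T}\no{u(t)}_{H^s}\lesssim\no{u_0}_{H^s}+\no g_{B^s}.
\]
It is the only solution that is the restriction of an element of $Z^{s,b}$. It depends on the data in a locally Lipschitz way.
\end{theorem}

\begin{remark}[Applications]
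In each item, $s$ is also subject to \eqref{range}.

(a) For $\cN=\pm|u|^{p-1}u$ and any $\omega$, the algebra property gives $(\mathrm H_{s_0})$ for all $s_0>\frac n2$. Thus the theorem of \cite{HM} has a counterpart for every polynomial dispersion relation.

(b) Suppose that $\no{e^{-it\omega(D)}\phi}_{L^q([0,1];L^\infty)}\lesssim\no\phi_{H^{s_0}}$ for some $q>p-1\ge2$ and $s_0\ge0$. Then $(\mathrm H_{s_0})$ holds for constant $\mathfrak a$. Indeed, we may take $q\le2(p-1)$, and the product rule puts $\cN$ in $L^{q/(p-1)}_tH^{s_0}\subset X^{s_0,\frac12-\frac{p-1}q}$. In particular, elliptic and non-elliptic NLS equations in dimension $n\ge2$ are well-posed on noncharacteristic half-spaces for $s>\frac n2-\frac2{p-1}$.

(c) For the modified Zakharov--Kuznetsov equation $u_t+\partial_1\Delta u+\partial_1(u^3)=0$ on $\R^3$, Gr\"unrock \cite[Proposition 1]{G2} proved $(\mathrm H_{s_0})$ for all $s_0>\frac12$. Hence this equation is well-posed for $s>\frac12$, the scaling exponent, on every half-space whose boundary is transversal to the $x_1$-axis.

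(d) For the quartic KdV equation, $(\mathrm H_{s_0})$ holds for $-\frac16<s_0\le0$ by \cite{G1}. This recovers the threshold $s>-\frac16$ of \cite{CT} on the right half-line.
\end{remark}

In $L^2$ the theory is scale-invariant, so it also reaches critical problems.

\begin{theorem}[Critical well-posedness]\label{T-crit}
Assume \eqref{A}, and suppose that for some real $p>1$
\[
\no{e^{-it\omega(D)}\phi}_{L^{p+1}(\R^{n+1})}\lesssim\no\phi_{L^2}.
\]
Let $\cN(u)=\pm|u|^{p-1}u$, let $u_0\in L^2(\R^n_+)$, and let $g\in\dot B$ vanish for $t<0$. Then for some $T>0$ IBVP \eqref{ibvp} has a unique solution in $C([0,T];L^2)\cap L^{p+1}_{x,t}$, which is locally Lipschitz in the data. If $\no{u_0}_{L^2}+\no g_{\dot B}$ is small, the solution is global and lies in $L^{p+1}(\R^n_+\times\R_+)$.
\end{theorem}

The hypothesis holds for nondegenerate quadratic forms with $p=1+\frac4n$, and for $|\xi|^m$, $m$ even, with $p=1+\frac{2m}n$; see \cite{KPV}.

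Both theorems rest on the forced linear IBVP
\begin{equation}\label{lin}
iu_t-\omega(D)u=f,\qquad u(0)=u_0,\qquad \tr u:=(D_n^ju|_{x_n=0})_{j<\kappa}=g.
\end{equation}
Write $P(k)=\omega(\eta,k)$. For $\im\lambda>0$, factor $P-\lambda=aP_+P_-$, where $P_\pm$ is monic and has all its zeros in $\pm\im k>0$. Then $\deg P_+=\kappa$. Put $P_\flat=P_--kP_+$ if $m=2\kappa+1$, and $P_\flat=P_-$ otherwise. Since $\deg P_\flat\le\kappa$, the Bezoutian
\begin{equation}\label{bez}
\cB(k,k')=a\,\frac{P_+(k)P_\flat(k')-P_\flat(k)P_+(k')}{k-k'}
\end{equation}
has degree less than $\kappa$ in each variable. Define $\cC_\lambda:\C^\kappa\to\cP$ by $(\cC_\lambda z)(k)=i\jb{z,\cB(k,\cdot)}$. When $u_0=0$ and $f=0$, the solution of \eqref{lin} is
\begin{equation}\label{formula}
S[g](x,t)=\frac1{(2\pi)^{n+1}}\int_{\im\lambda=1}\int_{\R^n}e^{ix\cdot\xi-i\lambda t}\,
\frac{\big(\cC_\lambda\widehat g(\eta,\lambda)\big)(k)}{\lambda-\omega(\xi)}\,d\xi\,d\lambda .
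\end{equation}
This is a general form of the boundary forcing operator of Colliander and Kenig \cite{CK}.

To estimate it we use the spaces $U^2$ and $V^2$ of Koch--Tataru and Wiener, adapted to $\omega$. The space $U^2$ is atomic. Its atoms are the finite sums $\sum_l1_{I_l}(t)e^{-it\omega(D)}\phi_l$, where the $I_l=[t_l,t_{l+1})$ are disjoint, $t_l>-\infty$, and $\sum\no{\phi_l}_{L^2}^2=1$. The space $V^2$ consists of the right-continuous functions $v:\R\to L^2(\R^n)$ that tend to $0$ at $-\infty$ and satisfy
\[
\no v_{V^2}^2=\sup_{t_0<t_1<\dots}\sum_l\no{e^{it_{l+1}\omega(D)}v(t_{l+1})-e^{it_l\omega(D)}v(t_l)}_{L^2}^2<\infty .
\]
Call a pair $(q,\ell)$ with $2<q\le\infty$ and $2\le\ell<\infty$ \emph{admissible} if $\no{e^{-it\omega(D)}\phi}_{L^q_tL^\ell_x}\lesssim\no\phi_{L^2}$. We use three facts from \cite[Section 2]{HHK}.
\begin{itemize}
\item[(F1)] $U^2\subset V^2\subset L^q_tL^\ell_x$ for every admissible pair.
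\item[(F2)] For $F\in L^1_tL^2_x$, the $U^2$ norm of $\int_{-\infty}^te^{-i(t-t')\omega(D)}F\,dt'$ is at most a constant times $\sup\{|\iint F\bar v|:\no v_{V^2}\le1\}$.
\item[(F3)] If $\widehat W$ is supported in $|\tau-\omega(\xi)|\le\sigma$, then $\no W_{U^2}\lesssim\sigma^{1/2}\no W_{L^2_{x,t}}$.
\end{itemize}

\begin{theorem}[Forced linear IBVP in $L^2$]\label{T-L2}
Assume \eqref{A}, and let $g\in\dot B$ vanish for $t<0$. Let $W\in C([0,\infty);L^2(\R^n))$ solve the IVP for some extensions of $u_0$ and $f$, and put $W=0$ for $t<0$. If $W\in U^2$, then \eqref{lin} has a unique global solution. It is the restriction of a function $u$ with
\begin{equation}\label{V2est}
\no u_{V^2}\le C_m\big(\no W_{U^2}+\no g_{\dot B}\big),
\end{equation}
where $C_m$ depends only on $m$. Consequently, for any two admissible pairs, on $\R^n_+\times\R_+$,
\begin{equation}\label{Str}
\no u_{L^q_tL^\ell_x}\lesssim\no{u_0}_{L^2}+\no g_{\dot B}+\no f_{L^{\tilde q'}_tL^{\tilde\ell'}_x}.
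\end{equation}
\end{theorem}

The space $\dot B$ is optimal in the following sense, made precise in Theorem \ref{T-trace}: it contains the traces of $U^2$, and no smaller space of the same form does.

\begin{theorem}[Forced linear IBVP in $H^s$]\label{T-Hs}
Assume \eqref{A}, \eqref{P}, \eqref{mu}, \eqref{range} and \eqref{comp}. Let $0<b_0<b<\frac12$ with $\frac\mu m-b_0<\frac12$, and let $0<T\le1$. If $f$ is the restriction of $F\in Z^{s,-b_0}$, then \eqref{lin} has a unique solution on $[0,T]$. It is the restriction of a function $u\in C(\R;H^s(\R^n))$ with
\begin{equation}\label{Hsest}
\sup_t\no{u(t)}_{H^s}+\no u_{Z^{s,b}}\lesssim\no{u_0}_{H^s(\R^n_+)}+\no g_{B^s}+T^{b-b_0}\no F_{Z^{s,-b_0}} .
\end{equation}
\end{theorem}

The main step is Lemma \ref{L-key}, a bound for $\cC_\lambda$ that is uniform over all real polynomials of degree $m$. Its proof does not locate any root. It uses instead the fact that a quotient of the two factors of $P-\lambda$ maps the upper half-plane into itself, so that the Schwarz--Pick lemma applies.

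\begin{remark}
We treat Dirichlet conditions only. Theorem \ref{T-main} does not reach the endpoint $s=s_0$ or regularities below $s_*$, although some individual equations can be solved there. Global existence for large data is not addressed.
\end{remark}

\head{Structure of the paper.} Section \ref{S2} estimates the operator \eqref{formula}. Section \ref{S3} shows that traces of solutions of the IVP lie in the boundary spaces and proves optimality. These results are combined in Section \ref{S4} to give Theorems \ref{T-L2} and \ref{T-Hs}. The nonlinear theorems are proved in Section \ref{S5}. The appendix verifies formula \eqref{formula} and proves uniqueness for \eqref{lin}.

\section{The Pure Linear IBVP}\label{S2}

We begin with problem \eqref{lin} for $u_0=0$ and $f=0$.

\begin{theorem}[Pure IBVP estimates]\label{T-pure}
Let $g$ vanish for $t<0$.

\emph{(i)} Under \eqref{A}, $S[g]\in C(\R;L^2(\R^n))$ and $\no{S[g]}_{V^2}\le C_m\no g_{\dot B}$.

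\emph{(ii)} Assume also \eqref{P}, \eqref{mu} and \eqref{range}, and let $b<\frac12$. There is $v\in C(\R;H^s(\R^n))$, linear in $g$ and equal to $S[g]$ on $\R^n_+\times(-2,2)$, such that
\[
\sup_t\no{v(t)}_{H^s}+\no v_{Z^{s,b}}\lesssim\no g_{B^s}.
\]
\end{theorem}

All linear estimates are proved for fixed $\eta$, with constants independent of $\eta$, and are then squared and integrated. We need three lemmas about a real polynomial $P$ of degree $m$. Their constants depend only on $m$, and their proofs are at the end of the section.

Let $\mathcal Z$ be the set of real parts of the zeros of $P'$. For $\zeta\in\mathcal Z$, $0\le j<\kappa$ and $y>0$, put
\[
\sigma_\zeta(R)=\sum_{l=1}^m\frac{|P^{(l)}(\zeta)|}{l!}R^l,\qquad
w_{\zeta,j}(y)=\sup_{R>0}\frac{R^{2j+1}}{y+\sigma_\zeta(R)}.
\]
The supremum is finite because $2j+1\le m$. Replacing $R$ by $\theta^{1/m}R$ shows that $w=w_{\zeta,j}$ satisfies
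\begin{equation}\label{w}
w\text{ is nonincreasing},\qquad w(\theta y)\ge\theta^{-\alpha}w(y)\quad(\theta\ge1),\qquad\alpha=1-\tfrac1m .
\end{equation}

\begin{lemma}[The boundary norm]\label{L-structure}
For $c\in\cP$, $\im\lambda\ge0$ and $\lambda\notin P(\mathcal Z)$,
\begin{equation}\label{structure}
|c|_\lambda^2\simeq\sum_{\zeta,j}|c^{(j)}(\zeta)|^2\,w_{\zeta,j}(|\lambda-P(\zeta)|).
\end{equation}
Moreover, for $y\in\R$ and $\sigma>0$,
\begin{equation}\label{avg}
\frac1\sigma\int_{|\tau-y|\le\sigma}|c|_\tau^2\,d\tau\lesssim|c|_{y+i\sigma}^2,\qquad
\int_\R\jb{\tau-y}^{-2}|c|_\tau^2\,d\tau\lesssim|c|^2_{y+i}.
\end{equation}
\end{lemma}

If $\tau$ is real and $P-\tau$ has simple zeros, we define $P_\pm$ and $\cC_\tau$ as limits from $\im\lambda>0$.

\begin{lemma}[Uniform bound for the source]\label{L-key}
For $\im\lambda>0$, and for all but finitely many real $\lambda$, we have $|\cC_\lambda z|_\lambda\lesssim|z|_\lambda^*$.
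\end{lemma}

\begin{lemma}[Time localization]\label{L-square}
Let $I_l\subset\R$ be disjoint intervals. If $w$ satisfies \eqref{w} and $\phi\in L^2(\R)$, then
\begin{equation}\label{scalar}
\sum_l\int|\widehat{1_{I_l}\phi}(\tau)|^2w(|\tau|)\,d\tau\lesssim\int|\widehat\phi(\tau)|^2w(|\tau|)\,d\tau .
\end{equation}
For every Schwartz function $c:\R\to\cP$,
\begin{equation}\label{square}
\sum_l\int_\R\Big|\int_{I_l}e^{itP(k)}c(t,k)\,dt\Big|^2dk\lesssim\int|\widehat c(\tau)|_\tau^2\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T-pure}]
\emph{The $V^2$ estimate.} For Schwartz $c$, define $v$ by
\[
\widehat v(k,t)=-i\int_{-\infty}^te^{-i(t-t')P(k)}c(t',k)\,dt' .
\]
Then $(i\partial_t-P)\widehat v=c$, and \eqref{square} gives
\begin{equation}\label{pot}
\sup_t\no{v(t)}_{L^2}^2+\no v_{V^2}^2\lesssim\int|\widehat c(\tau)|_\tau^2\,d\tau .
\end{equation}
Since $e^{itP}\widehat v(t)$ has finite $2$-variation, it has a limit in $L^2$ at $-\infty$. This limit is zero, because it is zero pointwise. Applying \eqref{pot} to $c(\cdot+h)-c$ shows that $v$ is continuous. By \eqref{structure}, Schwartz functions are dense in the space defined by the right side of \eqref{pot}. So all these properties hold for every $c$ in that space.

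Now take $\widehat c(\tau)=\cC_\tau\widehat g(\tau)$. By Lemma \ref{L-key}, the right side of \eqref{pot} is at most $C_m\no g_{\dot B}^2$. It remains to show that $v=S[g]$.

By \eqref{avg} and Cauchy--Schwarz, $(\tau+i)^{-1}\widehat g\in L^1$. Since $g$ vanishes for $t<0$, this function lies in the Hardy space $H^1$ of the upper half-plane. The entries of $\cC_\lambda$ are polynomials in the coefficients of $P_\pm$. They are therefore holomorphic in $\im\lambda>0$ and bounded there by a power of $2+|\lambda|$. Hence $c$ vanishes for $t<0$, and $\widehat c(\lambda)=\cC_\lambda\widehat g(\lambda)$ for $\im\lambda>0$. For $t<0$ the function $v$ is then a free wave that tends to zero at $-\infty$, so it vanishes. Taking the Laplace transform gives $\widehat v(k,\lambda)=\widehat c(\lambda,k)/(\lambda-P(k))$. This is \eqref{formula}.

\medskip
\emph{An extension adapted to $H^s$.} Let $\varrho=\jb\eta$ and $\lambda=\tau+i$. Under \eqref{P} we have $|a_l|\lesssim\varrho^{m-l}$, so the zeros of $P'$ are $O(\varrho)$. Fix $\tau_0=C_0\varrho^m$, with $C_0\ge1$ so large that $|P|\le\tau_0/2$ on $\mathcal Z\cup\{0\}$. Since $[-\Lambda,\Lambda]\subset E_{C\Lambda^m}$, every $c\in\cP$ satisfies
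\begin{equation}\label{lower}
\sum_j|c_j|^2\Lambda^{2j+1-m}\lesssim|c|_\lambda^2,\qquad
|c(k)|\lesssim|c|_\lambda\,\Lambda^{\frac{m-1}2}\big(1+|k|/\Lambda\big)^{\kappa-1}.
\end{equation}

Definition \eqref{norm} gives $|c|_{\tau'+i}^2\le(1+|\tau-\tau'|)|c|_{\tau+i}^2$. It follows that multiplication by a Schwartz function of $t$ is bounded on $B^s$. Now $\widehat g(\tau+i)$ is the transform of $e^{-t}g$, and $e^{-t}$ agrees with a Schwartz function near the support of $g$. By Lemma \ref{L-key}, the polynomial $d=d(\tau)=\Lambda^s\cC_\lambda\widehat g(\lambda)$ therefore satisfies
\begin{equation}\label{d}
\int|d|_\lambda^2\,d\tau\lesssim\no g_{B^s}^2 .
\end{equation}

Put $\beta_0=1$ if $|\tau|\le\tau_0$, and $\beta_0=1-\frac{P(k)-\lambda}{P(0)-\lambda}$ otherwise. Define
\[
\beta=\beta_0^2\Big(1-\frac{P(k)-\lambda}{a(k+i\Lambda)^m}\Big)^{3m+1},\qquad
\widehat V(k,\tau)=\frac{\beta\,\Lambda^{-s}d(k)}{\lambda-P(k)} .
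\]
For real $k$, the expression in parentheses is $O(\Lambda/(\Lambda+|k|))$. If $|\tau|>\tau_0$, then $|\beta_0|\lesssim|k|(\Lambda+|k|)^{m-1}\Lambda^{-m}$. If $|\tau|\le\tau_0$, then $\Lambda\lesssim\jb\xi$. In both cases $|\beta|\lesssim(\jb\xi/\Lambda)^2$ for $|k|\le\Lambda$, and $|\beta|\lesssim(\Lambda/|k|)^{m+1}$ for $|k|\ge\Lambda$. Since $r\ge-2$ and $s<m+1$,
\begin{equation}\label{beta}
\jb\xi^s|\beta|\lesssim\jb\xi^r(\Lambda+|k|)^\mu|\beta|\lesssim\Lambda^s .
\end{equation}
The rational function $(\beta-1)d/(\lambda-P)$ is $O(k^{-2})$, and its only possible pole is $k=-i\Lambda$. So its inverse Fourier transform vanishes for $x_n>0$. Hence $e^tV=S[g]$ for $x_n>0$. We take $v=\chi(t)e^tV$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$. It is enough to estimate $V$.

\medskip
\emph{The Bourgain norm.} By \eqref{beta} and a decomposition into the sets where $|P-\lambda|\sim\sigma$,
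\[
\no V_{Z^{s,b}}^2\lesssim\iint\frac{|d(k)|^2}{|P(k)-\lambda|^{2-2b}}\,dk\,d\tau
\lesssim\sum_{\sigma\ge1\text{ dyadic}}\sigma^{2b-1}\int|d|_\lambda^2\,d\tau .
\]
The sum converges because $b<\frac12$.

\medskip
\emph{The Sobolev norm.} We show that $\no{V(0)}_{H^s}^2\lesssim\int|d|_\lambda^2d\tau$ for arbitrary $d$. Replacing $d$ by $e^{-it\tau}d$ and by differences of such functions then gives the bound at all times, as well as continuity. By density we may assume that $d$ is smooth and compactly supported in $\tau$.

Let $\mathfrak m(k)=\jb\xi^s(\varrho^m+|P(k)|)^{-s/m}$, so that $\mathfrak m\simeq1$. We claim that
\begin{equation}\label{diff}
\big|\jb\xi^s\Lambda^{-s}\beta-\mathfrak m(k)\big|\lesssim\frac{|P(k)-\lambda|}{(\Lambda+|k|)^m}.
\end{equation}
By \eqref{beta}, we need only consider the case in which the right side is small. In that case $\jb\xi\simeq\Lambda$ and $|\beta-1|\lesssim|P-\lambda|\Lambda^{-m}$. Also $\Lambda^m$ differs from $\varrho^m+|P(k)|$ by at most $|P(k)-\lambda|$. This proves \eqref{diff}. Together with \eqref{lower} and $\kappa\le m$, it gives
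\[
\jb\xi^s\widehat V=\mathfrak m(k)\frac{d(k)}{\lambda-P(k)}+\mathcal R,\qquad
|\mathcal R|\lesssim\frac{|d|_\lambda\,\Lambda^{-\frac{m-1}2}}{\Lambda+|k|}.
\]
On each half-line $\pm\tau>0$ we have $|d\tau|=m\Lambda^{m-1}d\Lambda$. By Hilbert's inequality, the kernel $(\Lambda+|k|)^{-1}$ is bounded on $L^2(0,\infty)$. (This is equivalent to the $L^2$ bound for the Laplace transform used in \cite{FHM,HM}.) Therefore $\no{\int|\mathcal R|\,d\tau}_{L^2_k}^2\lesssim\int|d|_\lambda^2d\tau$.

For the main term, let $\check d$ be the inverse transform of $d$ in time. Let $\psi$ be a Schwartz function equal to $e^t$ for $t\le0$. Then
\[
\frac1{2\pi}\int\frac{d(\tau,k)}{\tau+i-P(k)}\,d\tau=-i\int_{-\infty}^0e^{itP(k)}\psi(t)\check d(t,k)\,dt .
\]
By \eqref{square}, Cauchy--Schwarz and \eqref{avg}, the squared $L^2_k$ norm of this function is at most a constant times
\[
\int\big|(\widehat\psi*d)(\tau)\big|_\tau^2\,d\tau\lesssim\iint|\widehat\psi(\tau-y)|\,|d(y)|_\tau^2\,d\tau\,dy\lesssim\int|d(y)|_{y+i}^2\,dy .
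\]
In view of \eqref{d}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-structure}]
The interval $[\zeta-R,\zeta+R]$ lies in $E_\sigma$ for $\sigma=|\lambda-P(\zeta)|+\sigma_\zeta(R)$. The integral of $|c|^2$ over this interval is $\gtrsim|c^{(j)}(\zeta)|^2R^{2j+1}$. This gives the lower bound in \eqref{structure}.

For the upper bound we decompose according to the nearest zero, a standard device for polynomial curves (see \cite{DW}). Let $J_\zeta$ be the set of $k\in\R$ for which $\zeta$ is the nearest point of $\mathcal Z$. Take $k\in J_\zeta$ and $R=|k-\zeta|$. Every zero $z$ of $P'$ satisfies $|k-z|\ge R$. Hence $|k'-z|\le3|k-z|$ whenever $|k'-\zeta|\le R$, and so $|P'(k')|\lesssim|P'(k)|$ for such $k'$. By equivalence of norms on polynomials, $\sigma_\zeta(R)\lesssim R|P'(k)|$. Since also $|P(k)-P(\zeta)|\le\sigma_\zeta(R)$,
\[
\frac{|k-\zeta|^{2j}}{|P'(k)|}\lesssim\frac{R^{2j+1}}{2\sigma_\zeta(R)}\le w_{\zeta,j}(|P(k)-P(\zeta)|).
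\]
The map $P$ is at most $m$-to-one. So for every measurable $\Phi\ge0$,
\begin{equation}\label{push}
\int_{J_\zeta}|k-\zeta|^{2j}\Phi(P(k))\,dk\lesssim\int_\R\Phi(\tau)\,w_{\zeta,j}(|\tau-P(\zeta)|)\,d\tau .
\end{equation}
Next, the mean of $|\tau|^{-\alpha}$ over $[y-\sigma,y+\sigma]$ is $\lesssim(|y|+\sigma)^{-\alpha}$. By \eqref{w} this gives
\begin{equation}\label{wavg}
\frac1\sigma\int_{|\tau-y|\le\sigma}w(|\tau|)\,d\tau\lesssim w(|y|+\sigma).
\end{equation}
Expand $c$ about $\zeta$ on $J_\zeta$, and use \eqref{push} with $\Phi$ the indicator of $|\tau-\operatorname{Re}\lambda|\le\sigma$. The set $E_\sigma$ is empty unless $\sigma\ge\im\lambda$. Hence \eqref{wavg} yields the upper bound in \eqref{structure}.

The first inequality in \eqref{avg} follows from \eqref{structure} and \eqref{wavg}. The second follows by summing the first over dyadic $\sigma\ge1$, since $|c|_{y+i\sigma}$ is nonincreasing in $\sigma$.
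\end{proof}

\begin{proof}[Proof of Lemma \ref{L-key}]
Let $\im\lambda>0$, and let $\C_+$ be the upper half-plane. Put
\[
Q(k)=\overline{P_+(\bar k)},\qquad h=Q/P_-,\qquad \widetilde P=aQP_- .
\]
Then $|\widetilde P|=|P-\lambda|$ on $\R$, and $|P_+|\le|Q|$ on $\C_+$. All zeros and poles of $h$ lie in the open lower half-plane. So $h/a$ has a bounded harmonic argument on $\C_+$ that is continuous up to $\R$. For real $k$,
\[
\frac{h(k)}a=\frac{|P_+(k)|^2}{P(k)-\lambda}\in\C_+ .
\]
By the maximum principle for the argument, $h/a$ maps $\C_+$ into $\C_+$.

By the Schwarz--Pick lemma, $h/a$ does not increase the hyperbolic distance $d_H$. We have $\log|z/z'|\le d_H(z,z')$ and $e^{d_H(k,k')}\le|k-\bar k'|^2/(\im k\,\im k')$. Therefore
\begin{equation}\label{pick}
\Big|\frac{h(k)}{h(k')}\Big|\le\frac{|k-\bar k'|^2}{\im k\,\im k'},\qquad k,k'\in\C_+ .
\end{equation}
If $m=2\kappa+1$, then $k'h(k')\to1$ at infinity. Letting $k'\to i\infty$ in \eqref{pick} gives $|h(k)|\le1/\im k$ in this case.

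The Bezoutian \eqref{bez} equals the same expression with $P_-$ in place of $P_\flat$, plus the term $aP_+(k)P_+(k')$ when $m=2\kappa+1$. On $\C_+$ we have $|a||P_+|^2\le|\widetilde P||h|$ and $|a||P_-|^2=|\widetilde P|/|h|$. Consequently
\begin{equation}\label{Bpt}
|\cB(k,k')|\le\Big(\frac{|\widetilde P(k)|\,|\widetilde P(k')|}{\im k\,\im k'}\Big)^{\frac12}\Big(2\frac{|k-\bar k'|}{|k-k'|}+1\Big),\qquad k,k'\in\C_+ .
\end{equation}
This inequality persists in the limit of real $\lambda$.

The set $E_\sigma$ is a union of at most $m$ intervals. Let $J\subset E_\sigma$ and $J'\subset E_{\sigma'}$ be nondegenerate intervals. Since $\cB$ is symmetric, we may assume $|J|\ge|J'|$. Take $k\in J+2i|J|$ and $k'\in J'+i|J'|$, so that $|k-\bar k'|\le3|k-k'|$. A polynomial of degree at most $m$ has comparable suprema on an interval and on such a translate of it. We apply this first to $\widetilde P$, which gives $|\widetilde P(k)|\lesssim\sigma$ and $|\widetilde P(k')|\lesssim\sigma'$. We then apply it to $\cB$ in each variable. By \eqref{Bpt},
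\[
\sup_{J\times J'}|\cB|^2\lesssim\frac{\sigma\sigma'}{|J|\,|J'|}.
\]
Integrating over $J'$ and taking the supremum in $\sigma'$ gives $|\cB(k,\cdot)|_\lambda^2\lesssim\sigma/|J|$ for $k\in J$. Hence $\int_J|\cC_\lambda z|^2dk\lesssim\sigma(|z|_\lambda^*)^2$, and the lemma follows.
\end{proof}

Inequality \eqref{scalar} is a weighted Rubio de Francia inequality. It is a special case of \cite[Theorem E]{DFPR}, and it fails for general $A_1$ weights \cite{Kr}. We include a short proof for our weights.

\begin{proof}[Proof of Lemma \ref{L-square}]
Fix $\alpha<\alpha'<1$. We first show that for dyadic $M>0$,
\begin{equation}\label{oneM}
\sum_l\int_{|\tau|\le M}|\widehat{1_{I_l}\phi}|^2d\tau\lesssim\int|\widehat\phi|^2\min\{1,M/|\tau|\}^{\alpha'}d\tau .
\end{equation}
For the part of $\phi$ with frequencies at most $2M$, this is Plancherel's theorem. For dyadic $L\ge4M$, let $\phi_L$ be the part with frequencies of modulus in $(L/2,L]$. If $|\tau|\le M$, then $e^{it\tau}\phi_L=\Psi'$ with $\no\Psi_{L^2}\lesssim L^{-1}\no{\phi_L}_{L^2}$.

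The number $\delta_l=|\widehat{1_{I_l}\phi_L}(\tau)|$ is the size of the increment of $\Psi$ over $I_l$. At one endpoint of $I_l$ we have $|\Psi|\ge\delta_l/2$. So the curve $\Psi(I_l)$ contains an arc of length $\delta_l/4$ on which $|\Psi|\ge\delta_l/4$. Hence
\[
\sum_l\delta_l^2\le16\int|\Psi||\Psi'|\,dt\lesssim L^{-1}\no{\phi_L}_{L^2}^2 .
\]
For $\phi_L$, the left side of \eqref{oneM} is therefore $\lesssim(M/L)\no{\phi_L}_{L^2}^2$. The triangle and Cauchy--Schwarz inequalities in $L$ give \eqref{oneM}.

Now put $\nu_M=w(M/2)-w(M)\ge0$. Then $w(y)\le w(\infty)+\sum_M\nu_M1_{y\le M}$. The constant term is handled by Plancherel's theorem. By \eqref{w},
\[
\sum_M\nu_M\min\{1,M/y\}^{\alpha'}\le w(y/2)+\sum_{M<y}w(M/2)(M/y)^{\alpha'}\lesssim w(y).
\]
Multiplying \eqref{oneM} by $\nu_M$ and summing proves \eqref{scalar}.

To prove \eqref{square}, expand $c(t,\cdot)$ about $\zeta$ on each $J_\zeta$ and apply \eqref{push}. Then use \eqref{scalar} with $\phi=e^{itP(\zeta)}c^{(j)}(t,\zeta)$, and finally \eqref{structure}.
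\end{proof}

\section{Linear IVP Estimates}\label{S3}

We now go in the opposite direction, from functions on the whole space to their boundary values.

\begin{theorem}[Trace estimates and optimality]\label{T-trace}
Assume \eqref{A}.

\emph{(i)} For every $W\in U^2$ we have $\no{\tr W}_{\dot B}\le C_m\no W_{U^2}$.

\emph{(ii)} Let $|\cdot|'_{\eta,\tau}$ be a measurable family of norms on $\C^\kappa$ such that $\iint(|\widehat{\tr W}|'_{\eta,\tau})^2d\tau d\eta\le\no W_{U^2}^2$ for all $W\in U^2$. Then $|\cdot|'_{\eta,\tau}\lesssim|\cdot|_\tau^*$ for a.e.\ $(\eta,\tau)$.

\emph{(iii)} Under \eqref{P}, \eqref{mu} and \eqref{range}, we have $\no{\tr W}_{B^s}\lesssim\no W_{Z^{s,b_1}}$ for every $b_1>\frac12$.
\end{theorem}

\begin{proof}
In (i) and (iii) we may fix $\eta$; for (i) this follows from Minkowski's inequality applied to an atomic decomposition. We may also assume that $\widehat W$ has bounded support in $k$. Indeed, the truncations $1_{|D_n|\le R}W$ converge to $W$, and the estimates are invariant under translation in $x_n$. So the traces of the truncations converge uniformly on all parallel hyperplanes. The limit is then a boundary value in the sense of the introduction.

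(i) Let $W=\sum1_{I_l}e^{-itP(D)}\phi_l$ be an atom, and let $c:\R\to\cP$ be Schwartz. Then
\[
\int\jb{\tr W(t),\overline{c(t)}}\,dt=\frac1{2\pi}\sum_l\int\widehat\phi_l(k)\,\overline{\int_{I_l}e^{itP(k)}c(t,k)\,dt}\;dk .
\]
By \eqref{square}, this is $O\big((\int|\widehat c|_\tau^2d\tau)^{1/2}\big)$. Conjugating the coefficients of a polynomial does not change its norm $|\cdot|_\tau$. So (i) follows by duality.

(ii) Fix $\sigma>0$ and $c\in\cP$. Take $\widehat W=\phi(\eta,\tau)\overline{c(k)}1_{E_\sigma}(k)$, where $E_\sigma$ is formed with $\lambda=\tau$. Then $\widehat{\tr W}=\frac1{2\pi}\phi z$, where $\jb{z,d}=\int_{E_\sigma}\bar c\,d\,dk$ for $d\in\cP$. Since $\phi$ is arbitrary, (F3) gives $|z|'_{\eta,\tau}\lesssim\sigma^{1/2}\no c_{L^2(E_\sigma)}$ almost everywhere. The norm of $d$ dual to $|\cdot|'_{\eta,\tau}$ is therefore at least a constant times
\[
\sigma^{-\frac12}\no c_{L^2(E_\sigma)}^{-1}\Big|\int_{E_\sigma}\bar c\,d\,dk\Big| .
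\]
The supremum of this quantity over a countable dense set of pairs $(\sigma,c)$ is $|d|_\tau$. Passing back to dual norms gives (ii).

(iii) We have $\jb{\widehat{\tr W},c}=\frac1{2\pi}\int\widehat Wc\,dk$. By Cauchy--Schwarz and \eqref{Z}, it suffices to prove that, for $\lambda=\tau+i$,
\[
\int\frac{|c(k)|^2\,dk}{\jb\xi^{2r}(\Lambda+|k|)^{2\mu}|P(k)-\lambda|^{2b_1}}\lesssim\Lambda^{-2s}|c|_\lambda^2 .
\]
The region $\jb\xi\simeq\Lambda$ contributes $\lesssim\Lambda^{-2s}|c|_\lambda^2\sum_\sigma\sigma^{1-2b_1}$, where the sum is over dyadic $\sigma\ge1$. Elsewhere $|P-\lambda|\simeq(\Lambda+|k|)^m$, and we use \eqref{lower}. The region $\jb\xi\ll\Lambda$ contributes
\[
\lesssim|c|_\lambda^2\,\Lambda^{-1-2\mu}\int_{\jb\xi\le\Lambda}\jb\xi^{-2r}dk\lesssim\Lambda^{-2s}|c|_\lambda^2,
\]
because $r<\frac12$. The region $|k|\gg\Lambda$ contributes
\[
\lesssim|c|_\lambda^2\,\Lambda^{m+1-2\kappa}\int_\Lambda^\infty k^{2\kappa-2-2s-2mb_1}dk\lesssim\Lambda^{-2s}|c|_\lambda^2 .
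\]
The last integral converges because $s\ge s_*$ and $b_1>\frac12$.
\end{proof}

\section{The Forced Linear IBVP: Proof of Theorems \ref{T-L2} and \ref{T-Hs}}\label{S4}

In both theorems we solve an IVP and then correct its boundary values with the operator $S$. Uniqueness is proved in the appendix.

\head{Proof of Theorem \ref{T-L2}.} The function $u=W+S[g-\tr W]$ solves \eqref{lin}. Estimate \eqref{V2est} follows from Theorems \ref{T-pure}(i) and \ref{T-trace}(i). For \eqref{Str}, extend $u_0$ and $f$ by zero. By (F1), (F2) and density, $W$ is continuous on $[0,\infty)$ and $\no W_{U^2}\lesssim\no{u_0}_{L^2}+\no f_{L^{\tilde q'}_tL^{\tilde\ell'}_x}$. Now apply \eqref{V2est} and (F1). \qed

\head{Extension of the boundary data by zero.} In $H^s$ we also need to cut off the boundary data at $t=0$. Put
\[
\theta_j=\frac{2s+m-1-2j}{2m},\qquad\no g_{\mathcal H}^2=\sum_{j<\kappa}\int(\varrho^m+|\tau|)^{2\theta_j}|\widehat g_j|^2d\tau ,
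\]
with $\eta$ fixed as before. By \eqref{range}, $0\le\theta_j<\frac32$ and $\theta_j\ne\frac12$. Moreover $\theta_j>\frac12$ exactly when $j<s-\frac12$.

Since $\sigma_\zeta(R)\ge|a|R^m$, we have $w_{\zeta,j}(y)\lesssim y^{(2j+1-m)/m}$. Together with \eqref{structure} and $|\zeta|\lesssim\varrho$, this gives
\begin{equation}\label{upper}
|c|_\lambda^2\lesssim\sum_j|c_j|^2|\lambda|^{(2j+1-m)/m}\qquad\text{for }|\lambda|\ge\tau_0 .
\end{equation}
By \eqref{lower} we always have $\no g_{B^s}\lesssim\no g_{\mathcal H}$. By \eqref{upper}, the two norms are equivalent if $\widehat g$ is supported in $|\tau|\ge\tau_0$. In particular $g_j\in H^{\theta_j}(\R)$ for a.e.\ $\eta$, so \eqref{comp} makes sense.

\begin{lemma}\label{L-cut}
If $g\in B^s$ and $g_j|_{t=0}=0$ for $j<s-\frac12$, then $\no{1_{t>0}g}_{B^s}\lesssim\no g_{B^s}$.
\end{lemma}

\begin{proof}
We use two facts. First, multiplication by $1_{t>0}$ is bounded on $B^0$. By duality and \eqref{structure}, this is \eqref{scalar} for one interval and the weights $w_{\zeta,j}(\sqrt{1+y^2})$, which satisfy \eqref{w}. Second, the lemma holds with $\mathcal H$ in place of $B^s$. After rescaling time by $\varrho^m$, this is the classical extension by zero in $H^{\theta_j}(\R)$ \cite[Chapter 1, Section 11]{LM}.

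Normalize $\no g_{B^s}=1$ for the fixed $\eta$. Split $g=g^{\rm lo}+g^{\rm hi}$ sharply at $|\tau|=\tau_0$. By Cauchy--Schwarz, \eqref{avg} and \eqref{upper},
\begin{equation}\label{L1}
\big\|\widehat{g^{\rm lo}_j}\big\|_{L^1}\lesssim\varrho^{-s}\Big(\int_{|\tau|\le\tau_0}|k^j|_{\tau+i}^2\,d\tau\Big)^{\frac12}
\lesssim\varrho^{-s}\tau_0^{\frac12}|k^j|_{i\tau_0}\lesssim\varrho^{j+\frac12-s}\simeq\tau_0^{\frac12-\theta_j}.
\end{equation}
Choose a Schwartz function $\psi$ with $\psi(0)=1$ and with $\widehat\psi$ supported in $[-1,1]$. Put $e(t)=g^{\rm lo}(0)\psi(\tau_0t)$. By \eqref{L1}, $\no e_{\mathcal H}\lesssim1$. The function $g^{\rm hi}+e$ is bounded in $\mathcal H$ and satisfies the vanishing conditions, so the second fact applies to it.

The remainder $G=g^{\rm lo}-e$ is bounded in $B^s$ and has spectrum in $|\tau|\le\tau_0$. It satisfies \eqref{L1} and $G(0)=0$. On $|\tau|\le2\tau_0$ we have $\Lambda\simeq\varrho$, so the first fact controls $\widehat{1_{t>0}G}$ there. For $|\tau|\ge2\tau_0$, the condition $\int\widehat G=0$ gives
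\[
\big|\widehat{1_{t>0}G_j}(\tau)\big|=\frac1{2\pi}\Big|\int\frac{\widehat G_j(y)}{\tau-y}\,dy\Big|\lesssim\tau_0^{\frac32-\theta_j}\tau^{-2}.
\]
This part is bounded in $\mathcal H$ because $\theta_j<\frac32$.
\end{proof}

\head{Proof of Theorem \ref{T-Hs}.} Let $U_0\in H^s(\R^n)$ be an extension of $u_0$ with comparable norm. With $\chi$ as in Section \ref{S2}, put
\[
W_1=\chi(t)e^{-it\omega(D)}U_0,\qquad W_2=-i\chi(t)\int_0^te^{-i(t-t')\omega(D)}\big(1_{(0,T)}F\big)(t')\,dt' .
\]
Then $\no{W_1}_{Z^{s,1-b}}\lesssim\no{u_0}_{H^s}$. For any $s'$ and $-\frac12<b_1\le b_2<\frac12$, the standard time localization and Duhamel estimates (see \cite{GTV} and \cite[Section 2.6]{Tao}) give
\[
\no{W_2}_{X^{s',b_1+1}}\lesssim\no{1_{(0,T)}F}_{X^{s',b_1}}\lesssim T^{b_2-b_1}\no F_{X^{s',b_2}}.
\]
We use this with $(s',b_1,b_2)$ equal to $(s,-b,-b_0)$ and to $(r,\frac\mu m-b,\frac\mu m-b_0)$. The result is $\no{W_2}_{Z^{s,1-b}}\lesssim T^{b-b_0}\no F_{Z^{s,-b_0}}$.

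The function $W_2$ vanishes for $t<0$, and hence so does
\[
G=1_{t>0}(g-\tr W_1)-\tr W_2 .
\]
By Theorem \ref{T-trace}(iii), condition \eqref{comp} and Lemma \ref{L-cut}, $\no G_{B^s}$ is bounded by the right side of \eqref{Hsest}. Let $v$ be given by Theorem \ref{T-pure}(ii) with datum $G$. Then $u=W_1+W_2+v$ solves \eqref{lin}. It satisfies \eqref{Hsest} because $Z^{s,1-b}\subset Z^{s,b}\cap C(\R;H^s)$. \qed

\section{Well-Posedness on the Half-Space: Proof of Theorems \ref{T-main} and \ref{T-crit}}\label{S5}

\head{From $b>\frac12$ to $b<\frac12$.} The next lemma converts the estimate for the IVP into the one required by Theorem \ref{T-Hs}.

\begin{lemma}\label{L-multi}
Under the hypotheses of Theorem \ref{T-main}, there is $\mu$ as in \eqref{mu} such that, for all $b_0<\frac12$ sufficiently close to $\frac12$,
\[
\no{\cN(u_1,\dots,u_p)}_{Z^{s,-b_0}}\lesssim\prod_{l=1}^p\no{u_l}_{Z^{s,b_0}} .
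\]
\end{lemma}

\begin{proof}
Take $r$ slightly smaller than $\min\{s,\frac12\}$ and put $\mu=s-r$. Then \eqref{mu} holds. If $s>2s_0-\frac12$, we can arrange that
\begin{equation}\label{r}
|r-s_0|<s-s_0 .
\end{equation}
Otherwise $s_0>\frac12$, so $0<r<s_0$. By hypothesis, $\mathfrak a$ is then constant and $\cN$ is symmetric.

We argue by duality and dyadic decomposition. Let $u_0,\dots,u_p$ have $L^2$ norm one; in this proof $u_0$ denotes the dual function. Suppose that $\widehat u_l$ is supported where $\jb{\xi_l}\sim N_l$ and $\jb{\tau_l-\omega(\xi_l)}\sim L_l$. Number the inputs so that $N_1\ge\dots\ge N_p$; then $N_0\lesssim N_1$. Put
\[
M_l=N_l+L_l^{1/m}\simeq\jb{\xi_l}+|\tau_l|^{1/m},\qquad A_l=N_l^rM_l^\mu\ge N_l^s .
\]
Let $I$ be the integral of $\prod_{l=0}^p|\widehat u_l|$ over the convolution hyperplane $\sum\pm(\xi_l,\tau_l)=0$. Let $I_i$ be the same integral with the extra factor $|\mathfrak a(\xi_i)|$. Hypothesis $(\mathrm H_{s_0})$ gives, for $i=0$,
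\begin{equation}\label{Hi}
I_i\lesssim N_i^{-s_0}L_i^{1-b'}\prod_{l\ne i}N_l^{s_0}L_l^b .
\end{equation}
If $\cN$ is symmetric, any of the $p+1$ functions can serve as the dual one, so \eqref{Hi} holds for every $i$.

We also have two crude bounds from the H\"older and Bernstein inequalities:
\begin{equation}\label{crude}
I_0\lesssim N_1^C\prod_{l\ge0}L_l^{\frac12-\frac1{p+1}},\qquad I\lesssim N_2^C\prod_{l\ge2}L_l^{\frac12}.
\end{equation}
For the first, put every factor in $L^{p+1}$. For the second, put the factors with $l\ge2$ in $L^\infty$.

Choose $j\ge1$ for which $M_j$ is largest, so that $M_0\lesssim M_j$. We shall prove that, for some $\delta,\varepsilon>0$,
\begin{equation}\label{goal}
A_0I_0\lesssim\Theta\prod_{l\ge1}A_l\prod_{l\ge0}L_l^{\frac12-2\varepsilon},
\end{equation}
where either $\Theta=N_1^{-\delta}$, or $\Theta=N_2^{-\delta}$ and $N_0\sim N_1$. This implies the lemma for $b_0\ge\frac12-\varepsilon$. Indeed, the sum over $N_0\sim N_1$ in the second alternative is handled by Cauchy--Schwarz, and all other dyadic sums converge absolutely.

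\medskip
\emph{Case 1: $N_l\gtrsim N_1$ for some $l\ge1$ with $l\ne j$.} Since $1-b'<b$, estimate \eqref{Hi} with $i=0$ gives
\[
A_0I_0\lesssim(N_0/N_j)^{r-s_0}N_1^{s_0-s}\prod_{l\ge1}A_l\prod_{l\ge0}L_l^b .
\]
If \eqref{r} holds, the product of the first two factors is $\lesssim N_1^{-2\delta}$, with $\delta>0$ independent of $b$. If \eqref{r} is not available, we may also use \eqref{Hi} with $i=j$. This replaces the exponent $r-s_0<0$ by $r+s_0>0$. The better of the two bounds again gives $N_1^{-2\delta}$.

Now take the geometric mean with the first bound in \eqref{crude}, giving the latter the weight $\theta$. Fix $\theta>0$ so small that the factor $N_1^{-\delta}$ survives. The exponent of each $L_l$ becomes $(1-\theta)b+\theta(\frac12-\frac1{p+1})$. This is less than $\frac12$ if $b$ is close enough to $\frac12$. So \eqref{goal} holds.

\medskip
\emph{Case 2: $j=1$ and $N_2\ll N_1$.} Here $N_0\sim N_1$ and $A_0\lesssim A_1$. If $\mathfrak a$ is constant, then $I_0\lesssim I$. If $\mathfrak a$ is linear, then $I_0\le I_1+CN_2I$. So either $I_0\lesssim N_2I$, or $\cN$ is symmetric and $I_0\le2I_1$.

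In the first situation we take the geometric mean of \eqref{Hi} for $i=0$ with the second bound in \eqref{crude}, again with weight $\theta$. In the second situation we write $I_0\lesssim(I_0I_1)^{1/2}$ and use \eqref{Hi} for $i=0$ and $i=1$. Either way,
\[
I_0\lesssim N_2^{C\theta}(L_0L_1)^{b_*}\prod_{l\ge2}N_l^{s_0}L_l^b,\qquad b_*=\max\Big\{(1-\theta)b,\ \frac{1+b-b'}2\Big\}.
\]
Fix $\theta>0$ with $C\theta\le(s-s_0)/3$. Then take $b$ so close to $\frac12$ that $(1-\theta)b<\frac12$ and $m(2b-1)\le\min\{\mu,(s-s_0)/3\}$. Since $b'>b$, we have $b_*<\frac12$. For $l\ge2$,
\[
N_l^{s_0}L_l^b\le N_l^{s_0}M_l^{m(2b-1)}L_l^{1-b}\le N_l^{-2(s-s_0)/3}A_lL_l^{1-b}.
\]
Since $1-b<\frac12$, this proves \eqref{goal} with $\Theta=N_2^{-(s-s_0)/3}$.
\end{proof}

The lemma defines $\cN$ on $Z^{s,b_0}$ by continuity. This extension is local: if one argument vanishes on an open set, then so does $\cN$. To see this, mollify the arguments with compactly supported kernels and pass to the limit.

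\head{Existence and continuous dependence.} Choose $\mu$ and $b_0$ as in Lemma \ref{L-multi}, with $\frac\mu m-b_0<\frac12$, and fix $b\in(b_0,\frac12)$. Fix an extension $U_0$ of $u_0$. Let $\Phi u$ be the function constructed in the proof of Theorem \ref{T-Hs} with $F=\cN(u)$. That construction is linear in $(U_0,g,F)$. With $\mathcal D=\no{U_0}_{H^s}+\no g_{B^s}$, we obtain
\begin{align*}
\no{\Phi u}_{Z^{s,b}}&\le C\mathcal D+CT^{b-b_0}\no u_{Z^{s,b}}^p,\\
\no{\Phi u-\Phi\tilde u}_{Z^{s,b}}&\le CT^{b-b_0}\big(\no u_{Z^{s,b}}+\no{\tilde u}_{Z^{s,b}}\big)^{p-1}\no{u-\tilde u}_{Z^{s,b}} .
\end{align*}
Thus $\Phi$ is a contraction of the ball of radius $2C\mathcal D$ when $T=c(1+\mathcal D)^{-(p-1)/(b-b_0)}$. The fixed point solves \eqref{ibvp}, and \eqref{Hsest} gives its bound in $C_tH^s$. For two sets of data, choose the extensions so that their difference has norm comparable to that of the difference of the initial data. The same estimates then give Lipschitz dependence.

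\head{Uniqueness.} Let $u,\tilde u\in Z^{s,b}$ restrict to solutions with the same data. For $T'\le T$, let $W\in Z^{s,b}$ be any function that equals $u-\tilde u$ on $\R^n_+\times(0,T')$. Let $\Delta$ be the infimum of $\no W_{Z^{s,b}}$ over all such $W$. By locality, $u-\tilde u$ solves \eqref{lin} on $(0,T')$ with zero data and forcing
\[
\sum_{l=1}^p\cN(u,\dots,u,W,\tilde u,\dots,\tilde u),
\]
where $W$ stands in the $l$-th place. Theorem \ref{T-Hs} and Lemma \ref{L-multi} give $\Delta\le C(T')^{b-b_0}\Delta$, where $C$ depends only on the norms of $u$ and $\tilde u$. So $\Delta=0$ if $T'$ is small. Translating in time and repeating finitely many times gives $u=\tilde u$ on $\R^n_+\times(0,T)$. This proves Theorem \ref{T-main}. \qed

\head{Proof of Theorem \ref{T-crit}.} Let $Y_T=L^{p+1}(\R^n_+\times(0,T))$. Let $u^{\rm lin}$ be the solution of \eqref{lin} with $f=0$, and let $\mathcal Gf$ be the solution with zero data. The pair $(p+1,p+1)$ is admissible, and $(p+1)'=(p+1)/p$. So \eqref{Str} and H\"older's inequality give
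\[
\no{\mathcal G(\cN(u)-\cN(\tilde u))}_{Y_T\cap L^\infty_tL^2_x}\lesssim\big(\no u_{Y_T}+\no{\tilde u}_{Y_T}\big)^{p-1}\no{u-\tilde u}_{Y_T}.
\]
Hence $u\mapsto u^{\rm lin}+\mathcal G\cN(u)$ is a contraction of a small ball in $Y_T$ whenever $\no{u^{\rm lin}}_{Y_T}$ is small. By \eqref{Str}, $\no{u^{\rm lin}}_{Y_\infty}\lesssim\no{u_0}_{L^2}+\no g_{\dot B}$. The smallness therefore holds with $T=\infty$ for small data. For arbitrary data it holds for small $T$, uniformly in a neighborhood of the data. Lipschitz dependence follows from the same estimate. Finally, by linear uniqueness every solution in $Y_T$ is a fixed point of this map. Applying the estimate on successive short intervals shows that two such fixed points agree. \qed

\appendix
\section{The Solution Formula and Uniqueness for the Linear IBVP}

\head{The formula.} Fix $\eta$. For $\im\lambda>0$, the polynomial $P-\lambda$ has no real zero. So the number of its zeros in $\C_+$ does not depend on $\lambda$. Letting $\lambda\to i\infty$ and comparing with $ak^m=\lambda$ shows that this number is $\kappa$. For $z\in\C^\kappa$ and $x\ge0$, put
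\[
V(x,\lambda)=\frac1{2\pi}\int_\R\frac{(\cC_\lambda z)(k)}{\lambda-P(k)}\,e^{ikx}dk .
\]
The integrand is $O(k^{-2})$. So we may replace $\R$ by the boundary $\Gamma$ of an upper half-disc that contains the zeros of $P_+$. For $\im\lambda\ge1$ we can take the radius to be $O(|\lambda|^{1/m})$, with $|P-\lambda|\ge1$ on $\Gamma$. Thus $V$ is smooth on $x\ge0$ and satisfies $(\lambda-P(D))V=0$. All its $x$-derivatives are holomorphic and polynomially bounded on $\im\lambda\ge1$.

As a polynomial in $k$,
\[
\cB(k,k')\equiv aP_-(k)\,\frac{P_+(k)-P_+(k')}{k-k'}\pmod{P_+(k)} .
\]
Therefore, for $0\le j<\kappa$,
\[
\frac1{2\pi i}\oint_\Gamma\frac{k^j\cB(k,k')}{P(k)-\lambda}\,dk
=\frac1{2\pi i}\oint_\Gamma\frac{k^j}{k-k'}\Big(1-\frac{P_+(k')}{P_+(k)}\Big)dk=(k')^j .
\]
The last integrand has poles only at the zeros of $P_+$, so the integral is the coefficient of $k^{-1}$ in its expansion at infinity. Pairing with $z$ gives $D^jV(0,\lambda)=z_j$.

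Now let $g$ be a tempered distribution that vanishes for $t<0$, and take $z=\widehat g(\lambda)$. We invert the Laplace transform in the sense of distributions. It follows that, on $x_n>0$, formula \eqref{formula} solves the homogeneous equation, vanishes for $t<0$, and has boundary values $g$.

\head{Uniqueness.} Let $u$ solve \eqref{lin} with zero data and zero forcing, and extend it by zero to $t<0$. Since $u(t)\to0$ in $H^s$ as $t\downarrow0$, the extension solves the equation across $t=0$ for a.e.\ $\eta$. Fix such an $\eta$. Let $y$ be the convolution of $\widehat u(\eta,x_n,\cdot)$ with a function in $C_c^\infty(0,1)$.

For $t\le T$, the function $y$ is smooth in $t$ with values in $H^s(\R_+)$. Since $P(D)y=iy_t$, ordinary differential equation regularity shows that it takes values in $H^\infty(\R_+)$. It vanishes for $t\le0$, and $D^jy(0,t)=0$ for $j<\kappa$. Integration by parts shows that $\int_0^\infty D^ly\,\bar y\,dx$ is real for $l\le2\kappa$. For $l=2\kappa+1$, its imaginary part is $\frac12|D^\kappa y(0,t)|^2$. Hence
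\[
\frac d{dt}\no y_{L^2(\R_+)}^2=2\im\int_0^\infty P(D)y\,\bar y\,dx=
\begin{cases}0,&m\le2\kappa,\\ a\,|D^\kappa y(0,t)|^2,&m=2\kappa+1.\end{cases}
\]
In the second case $a<0$. So $y=0$, and therefore $u=0$.

\end{document}
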